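\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\D}{\mathrm D}
\newcommand{\dfn}{\coloneqq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Resonances of perturbed toral automorphisms]{Size and existence of non-trivial resonances for perturbed toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

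\begin{abstract}
Let $M$ be a hyperbolic automorphism of the $2$-torus. We determine the size of the Ruelle resonances of $M+\epsilon\psi$ as $\epsilon\to0$, for almost every real analytic $\psi$. Each of them decays more slowly than any power of $\epsilon$. For suitably shaped domains of analyticity, and outside a thin set of $\epsilon$, those larger than $|\epsilon|^\alpha$ obey an explicit Weyl law. For trigonometric polynomials no genericity is needed: every non-constant $\psi$ produces non-trivial resonances for all small $\epsilon\neq0$, and infinitely many for all but countably many such $\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\in\mathrm{SL}_2(\Z)$ be hyperbolic, with spectral radius $\lambda>1$, and let $T\colon\T^2\to\T^2$ be a real analytic diffeomorphism close to $M$. Its dynamical determinant
\begin{equation}\label{e:det}
d_T(z)\dfn\exp\Big(-\sum_{n\ge1}\frac{t_n}{n}z^n\Big),\qquad t_n\dfn\sum_{T^nx=x}|\det(1-\D_xT^n)|^{-1},
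\end{equation}
is entire and vanishes at $1$. By the non-trivial resonances $\mu_1,\mu_2,\dots$ of $T$ we mean the inverses of the zeros of $d_T(z)/(1-z)$. We list them with multiplicity by decreasing modulus, and complete a finite list by zeros. Together with $1$, they are the non-zero eigenvalues of the Koopman operator and of the transfer operator. The map $M$ has none. Following an idea of Naud, Adam \cite{Ad} proved that $M+\epsilon\psi$ has at least one for all small $\epsilon\ne0$, provided that $\psi$ avoids a certain hyperplane. The reason is that $\sum_i\mu_i$ is then of exact order $\epsilon$. This leaves two questions. How large are the resonances? Is the condition on $\psi$ needed?

Theorem \ref{t:size} answers the first. Write $\ell=\log(1/|\epsilon|)$. For almost every $\psi$ in Adam's space of perturbations, and each fixed $i$, we prove
\[
\frac{\log|\epsilon|}{\log|\mu_i|}=\frac{2(\log\ell-\log\log\ell)}{\log\lambda}+O(1)\qquad(\epsilon\to0).
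\]
The inequality ``$\le$'' holds for every $\psi$. So the resonances are much larger than their sum suggests. Outside a set of $\epsilon$ of finite logarithmic measure we also obtain
\[
-\log|\mu_i|\asymp\sqrt i+\frac{\ell}{\log(2+\ell^2/i)}\qquad\text{uniformly in }1\le i\le1/|\epsilon|.
\]
If the domain of analyticity is adapted to the eigenvectors of $M$, this becomes an asymptotic equality with an explicit sequence, and it gives a Weyl law.

For the second question, Theorem \ref{t:trig} shows that among trigonometric polynomials only the constants have to be excluded. For every other $\psi$ the number of resonances tends to infinity as $\epsilon\to0$. This covers the cat map with a sine perturbation, see e.g.\ \cite[(10)]{FR}. The analogous statement is false in every dimension $d\ge3$. For an arbitrary non-constant analytic $\psi$, Theorem \ref{t:mean} shows that Adam's conclusion holds as soon as the mean value of $\psi$ avoids an algebraic curve. We have not been able to remove this last condition.

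Rugh \cite{Ru} proved that $d_T$ is entire, and Faure and Roy \cite{FR} obtained $|\mu_i|\le Ce^{-c\sqrt i}$ near $M$ by Fourier methods. The full spectrum is known for maps built from Blaschke factors, by work of Slipantschuk, Bandtlow and Just \cite{SBJ1,SBJ2} and of Pollicott and Sewell \cite{PS}. J\'ez\'equel \cite{Je} extended the upper bound to all dimensions. Combining these examples with the potential-theoretic method of Bandtlow and Naud \cite{BN}, he showed that the exponent in $\sqrt i$ cannot be improved for a dense set of analytic Anosov maps of $\T^2$. That result concerns a fixed map and the limit $i\to\infty$. It does not apply to a prescribed $\psi$ or estimate a given $\mu_i$.

In Section \ref{s:space} we refine the weight of Faure and Roy so that it depends on $\epsilon$. In Section \ref{s:upper} this gives upper bounds for every perturbation.

In Section \ref{s:size} we show that they are attained. The link between eigenvalue asymptotics and optimal assignment is known for finite matrices with independent generic entries \cite{ABG}. Here the entries are strongly dependent, and the main point is to rule out cancellation.

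In Section \ref{s:all} we remove genericity, mainly by means of a transcendence theorem of Ax \cite{Ax}.

\section{A Hilbert space adapted to the size of the perturbation}\label{s:space}

Choose $v_\pm\in\R^2$ with $Mv_\pm=\sigma\lambda^{\pm1}v_\pm$, where $\sigma\in\{1,-1\}$, and with $|\det(v_+,v_-)|=1$. Let $A$ be the transpose of $M$. For $k\in\R^2$ we put
\[
k^\pm\dfn k\cdot v_\pm,\qquad|k|\dfn|k^+|+|k^-|,\qquad G(k)\dfn|k^+|-|k^-|.
\]
Then $(Ak)^\pm=\sigma\lambda^{\pm1}k^\pm$ and $|G(k)-G(k')|\le|k-k'|$. Moreover
\[
\xi(k)\dfn G(Ak)-G(k)=(1-\lambda^{-1})(\lambda|k^+|+|k^-|)
\]
is a norm. Let $\Lambda\dfn\Z^2\setminus\{0\}$ and $\varphi_k(x)\dfn\exp(2\pi\ii\,k\cdot x)$. Since $v_\pm$ have irrational slope, both maps $k\mapsto k^\pm$ are injective on $\Z^2$. Every $A$-orbit in $\Lambda$ is infinite.

\begin{definition}[Spaces of perturbations]
Let $\Omega=-\Omega\subset\R^2$ be a bounded, convex, open neighborhood of $0$. We write $\B_\C(\Omega)$ for the space of bounded holomorphic maps $\T^2+\ii\Omega\to\C^2$ with the uniform norm, and $\B(\Omega)$ for the subspace of maps that are real on $\T^2$. For $s>0$ we set
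\[
\Omega_s\dfn\{y_+v_++y_-v_-:|y_\pm|<s/2\pi\}.
\]
\end{definition}

The space used in \cite{Ad} corresponds to $\Omega=(-r,r)^2$. By a contour shift, a bounded holomorphic function on $\T^2+\ii\Omega_s$ satisfies
\begin{equation}\label{e:fourier}
|\hat f(m)|\le e^{-s|m|}\sup|f|.
\end{equation}
Below, $c$ and $C$ are positive constants which may depend on $M$, on the domains and on a fixed perturbation. They do not depend on $\ell$ or on any index that is allowed to vary. The same holds for the constants in $\asymp$.

\begin{definition}[Levels]
Let $s,\ell>0$. For $k\in\Lambda$ let $h(k)$ be the unique solution of
\begin{equation}\label{e:water}
\sum_{t\in\Z}\big(h(k)-s\xi(A^tk)\big)_+=\ell,
\end{equation}
where $u_+=\max(u,0)$, and let
\[
L(k)\dfn\max\big(h(k),s\xi(k)\big)=s\xi(k)+\big(h(k)-s\xi(k)\big)_+.
\]
We denote by $L_1\le L_2\le\cdots$ the numbers $L(k)$, $k\in\Lambda$, in increasing order, and put $F_n\dfn L_1+\dots+L_n$. We write $L_i(s,\ell)$ and $F_n(s,\ell)$ when necessary.
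\end{definition}

One may picture a volume $\ell$ of water poured into the convex profile $t\mapsto s\xi(A^tk)$ of each orbit. The water level $h$ is constant on orbits, and $L$ is non-decreasing in $\ell$.

\begin{lemma}[Growth of the levels]\label{l:levels}
Fix $s>0$ and let $\ell$ be large.
\begin{enumerate}
\item We have $L_i\asymp\sqrt i+\ell/\log(2+\ell^2/i)$ for all $i\ge1$. In particular $L_{2i}\le CL_i$ and $F_n\asymp nL_n$.
\item We have $\ell/L_1=2\log_\lambda(\ell/\log\ell)+O(1)$, and
\[
L_i\sim\frac{\ell}{\log_\lambda(\ell^2/i)}\ \text{ if }\frac i{\ell^2}\to0,\qquad
L_i\sim s\sqrt{\frac{(|\Tr M|-2)\,i}2}\ \text{ if }\frac i{\ell^2}\to\infty.
\]
\item If $\ell\to\infty$ and $i'/i\to1$, then $L_{i'}/L_i\to1$.
\item For $\alpha>0$ we have $\#\{i:L_i\le\alpha\ell\}\sim V(\alpha)\ell^2/s^2$ as $\ell\to\infty$, with the positive continuous function
\[
V(\alpha)\dfn\operatorname{area}\Big\{k\in\R^2:\xi(k)\le\alpha,\ \sum_{t\in\Z}(\alpha-\xi(A^tk))_+\ge1\Big\}.
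\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma(x,k)\dfn\sum_t(x-s\xi(A^tk))_+$. The counting function $\N(x)\dfn\#\{i:L_i\le x\}$ is the number of points of $\Lambda$ in
\[
R(x)\dfn\{k\in\R^2:s\xi(k)\le x,\ \Sigma(x,k)\ge\ell\}.
\]
We have $s\xi\le L\le s\xi+\ell$, and the set $\{\xi\le1\}$ has area $2/(|\Tr M|-2)$. This gives $c\sqrt i\le L_i\le C\sqrt i+\ell$ and the last claim of (ii).

The quantity $q=|k^+k^-|$ is constant on orbits. Each orbit meets the sector $1\le|k^+/k^-|<\lambda^2$ exactly once, and at that point $\xi(A^tk)\asymp\sqrt q\,\lambda^{|t|}$. Hence, for all $y>0$, the number of orbits with $q\le y$ lies between $cy-1$ and $Cy$. In particular
\begin{equation}\label{e:dioph}
|k^+k^-|\ge c\qquad(k\in\Lambda).
\end{equation}
Summing two geometric series, we also see that both $\#\{t:s\xi(A^tk)\le x\}$ and $\Sigma(x,k)/x$ equal $\log^+_\lambda(x^2/q)+O(1)$.

Suppose that $p\dfn\ell/x\ge p_0$, where $p_0$ is a large constant, and put
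\[
Q\dfn x^2\lambda^{-p}=\ell^2p^{-2}\lambda^{-p}.
\]
An orbit meets $R(x)$ if $q\le cQ$, and only if $q\le CQ$. It does so in at most $p+\log_\lambda^+(Q/q)+C$ points. Therefore
\[
cQ-1\le\N(x)\le CpQ,\qquad\text{and}\qquad\N(x)=0\ \text{ if }Q<c.
\]
Taking $p=p_0$ shows that $\ell/L_i\ge p_0$ for $i\le c\ell^2$. For these $i$ we use $\N(L_i)\ge i$ and $\N(x)\le i-1$ for $x<L_i$. At $x=L_i$ we obtain $cQ\le i\le CpQ$, so that
\[
\log_\lambda(\ell^2/i)=p+O(\log p),\qquad p=\ell/L_i.
\]
For $i=1$ we even have $Q\asymp1$, that is, $p+2\log_\lambda p=2\log_\lambda\ell+O(1)$. Claims (i) and (ii) follow.

The set $R(x)$ has diameter $O(x)$ and is stable under decreasing $|k^+|$ or $|k^-|$. It is thus bounded by four monotone curves, and $\N(x)=\operatorname{area}R(x)+O(x+1)$. By scaling this gives the asymptotics in (iv). The function $V$ is continuous because the sets $\{\xi=\alpha\}$ and $\{\sum_t(\alpha-\xi\circ A^t)_+=1\}$ meet each ray from $0$ at most once, and so have zero area. It is positive because the sum tends to infinity as $k\to0$.

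For (iii) we may assume $i\le i'$ and pass to subsequences. If $i/\ell^2\to0$ we use (ii). If $i\ge c\ell^2$, then $L_i=O(\sqrt i)$. For fixed $\delta>0$ we have $R((1+\delta)x)\supset(1+\delta)R(x)$, so eventually
\[
\N((1+\delta)L_i)\ge(1+\delta)^2i-O(\sqrt i)\ge i'.\qedhere
\]
\end{proof}

\begin{definition}[Hilbert space $\mathcal H_{s,\ell}$]
Put $\eta\dfn\ell^{-1/2}$ and
\[
W(k)\dfn(1-\eta)\Big(sG(k)+\sum_{t<0}\big(h(k)-s\xi(A^tk)\big)_+\Big).
\]
We let $\mathcal H_{s,\ell}$ be the completion of the trigonometric polynomials modulo constants in which the functions $\varrho_k\dfn e^{W(k)}\varphi_k$, $k\in\Lambda$, form an orthonormal basis.
\end{definition}

The term $sG$ is the weight of \cite{FR}. The additional sum lies in $[0,\ell]$, and so for $\ell>1$
\begin{equation}\label{e:W}
W(Ak)-W(k)=(1-\eta)L(k),\qquad|W(k)-W(k')|\le(1-\eta)s|k-k'|+\ell.
\end{equation}

\section{The Koopman operator has small singular values}\label{s:upper}

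For $T=M+\phi$, the Koopman operator $f\mapsto f\circ T$ has the Fourier matrix
\begin{equation}\label{e:K}
K(k',k)\dfn\int_{\T^2}e^{2\pi\ii\,k\cdot\phi(x)}\varphi_{Ak-k'}(x)\,\mathrm dx.
\end{equation}
This formula also makes sense for complex $\phi$. Modulo constants, and in the basis $\varrho_k$, the matrix becomes $e^{W(k)-W(k')}K(k',k)$ with $k,k'\in\Lambda$.

\begin{theorem}[Upper bound for all perturbations]\label{t:upper}
Let $s,R>0$. There is $\ell_0$ such that for all $\ell\ge\ell_0$ and all $\phi\in\B_\C(\Omega_s)$ with $\|\phi\|\le Re^{-\ell}$, this matrix defines a trace class operator $\K$ on $\mathcal H_{s,\ell}$. Let $\mu_i$ be its eigenvalues, ordered by decreasing modulus, and put
\[
\nu_i\dfn-\log|\mu_i|,\qquad H_n\dfn\nu_1+\dots+\nu_n,\qquad\det(1-z\K)\eqqcolon\sum_{n\ge0}(-z)^na_n(\phi).
\]
Then for all $n\ge1$
\begin{equation}\label{e:upper}
H_n\ge(1-2\eta)F_n(s,\ell)\qquad\text{and}\qquad|a_n(\phi)|\le e^{-(1-2\eta)H_n}.
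\end{equation}
If $\phi$ is real, then $d_{M+\phi}(z)=(1-z)\det(1-z\K)$, so the $\mu_i$ are the non-trivial resonances.
\end{theorem}

\begin{proof}
Write $m=k'-Ak$. Applying \eqref{e:fourier} to $e^{2\pi\ii k\cdot\phi}-1$ gives
\[
|K(k',k)-\delta_{m,0}|\le Ce^{-\ell}|k|\exp(Ce^{-\ell}|k|)\,e^{-s|m|}.
\]
Together with \eqref{e:W} this yields
\begin{equation}\label{e:entry}
e^{W(k)-W(k')}|K(k',k)|\le(1+C|k|)\exp(Ce^{-\ell}|k|)\,e^{-(1-\eta)L(k)}e^{-\eta s|m|}.
\end{equation}
We have $|k|\le CL(k)$ and $L(k)\ge L_1\ge c\ell/\log\ell$. For large $\ell$ the right-hand side of \eqref{e:entry} is therefore at most
\[
e^{-(1-2\eta)L(k)}\cdot e^{-\eta L_1/2}e^{-\eta s|m|}.
\]
Moreover $e^{-\eta L_1/2}\sum_me^{-\eta s|m|}\le C\ell e^{-\eta L_1/2}\le1$. By Schur's test, $\K$ is the product of a contraction and the diagonal operator with entries $e^{-(1-2\eta)L(k)}$. Its $i$-th singular value is thus at most $e^{-(1-2\eta)L_i}$.

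By Weyl's inequalities \cite[Chapter 1]{Si}, the products $|\mu_1\cdots\mu_n|$ and the sums $\sum_i|\mu_i|^p$, $p>0$, are bounded by the same expressions in the singular values. This gives the first bound in \eqref{e:upper}, and also
\[
\sum_i|\mu_i|^{2\eta}\le\sum_ke^{-\eta L(k)}\le e^{-\eta L_1/2}\sum_ke^{-c\eta|k|}\le1.
\]
The second bound follows, because
\[
|a_n|\le\sum_{i_1<\dots<i_n}|\mu_{i_1}\cdots\mu_{i_n}|\le|\mu_1\cdots\mu_n|^{1-2\eta}\Big(\sum_i|\mu_i|^{2\eta}\Big)^n.
\]

The last claim is the trace formula of \cite[Proposition 9]{FR}, whose proof we recall. For small real $\phi$ the diffeomorphism $T$ satisfies the cone conditions of $M$, so no matrix $\D_xT^n$ has the eigenvalue $1$. Hence $T^n-\mathrm{id}$ is a covering of $\T^2$. The image of Lebesgue measure under it has a smooth density with value $t_n$ at $0$. Summing the Fourier series of this density gives
\[
t_n=\sum_{k\in\Z^2}\int_{\T^2}\varphi_k(T^nx-x)\,\mathrm dx.
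\]
The term $k=0$ equals $1$. The others are the diagonal entries of the $n$-th power of the Koopman operator on $L_2(\T^2)/\C$, and a diagonal conjugation does not change them. So $t_n=1+\Tr\K^n$.
\end{proof}

The coefficient $a_n$ is the sum of the principal minors of order $n$, in which the weight cancels:
\begin{equation}\label{e:minors}
a_n(\phi)=\sum_{S\subset\Lambda,\ \#S=n}\ \sum_{\pi\in\operatorname{Sym}(S)}\sgn\pi\prod_{k\in S}K(\pi k,k).
\end{equation}
By \eqref{e:entry} with $\ell=\ell_0$, this series converges absolutely and uniformly on a ball around $0$ in $\B_\C(\Omega_s)$. The ball does not depend on $n$, and on it $a_n$ is holomorphic with $|a_n|\le1$. For $n\ge1$ we have $a_n(0)=0$. We write
\[
a_n=\sum_{j\ge1}a_{n,j},
\]
where $a_{n,j}$ is a continuous homogeneous polynomial of degree $j$, real on real maps. The kernel of $a_{1,1}$ is the hyperplane excluded in \cite{Ad}.

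\section{The size of the resonances for typical perturbations}\label{s:size}

We say that a property holds for \emph{almost every} $\psi\in\B(\Omega)$ if it holds on a Borel set $\mathcal G$ of the following kind: there is $\omega\in\B(\Omega)$ such that, for every $\psi_0\in\B(\Omega)$, we have $\psi_0+t\omega\in\mathcal G$ for Lebesgue almost all $t\in\R$. Such a set is dense, and it is prevalent in the sense of \cite{HSY}.

\begin{theorem}[Size of the resonances]\label{t:size}
For almost every $\psi\in\B(\Omega)$ the non-trivial resonances of $M+\epsilon\psi$ have the following properties, where $\ell=\log(1/|\epsilon|)$ and $\nu_i=-\log|\mu_i|$.
\begin{enumerate}
\item For each fixed $i\ge1$, as $\epsilon\to0$,
\[
\frac{\ell}{\nu_i}=2\log_\lambda\frac{\ell}{\log\ell}+O(1).
\]
\item There is a set $E\subset(-1,1)$ with $\int_E\mathrm d\epsilon/|\epsilon|<\infty$ such that, as $\epsilon\to0$ outside $E$,
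\[
\nu_i\asymp\sqrt i+\frac{\ell}{\log(2+\ell^2/i)}\qquad\text{uniformly in }1\le i\le1/|\epsilon|,
\]
and $\nu_i\sim\ell/\log_\lambda(\ell^2/i)$ whenever $i/\ell^2\to0$.
\item If $\Omega=\Omega_s$, then as $\epsilon\to0$ outside $E$,
\[
\nu_i=(1+o(1))\,L_i(s,\ell)\qquad\text{uniformly in }1\le i\le1/|\epsilon|.
\]
In particular, for each $\alpha>0$,
\[
\#\{i:|\mu_i|\ge|\epsilon|^\alpha\}\sim s^{-2}V(\alpha)\log^2|\epsilon|.
\]
\end{enumerate}
\end{theorem}

We need lower bounds for $a_n$. Lemma \ref{l:monomial} finds a term of \eqref{e:minors} which has the largest possible size and cannot cancel. Lemma \ref{l:typical} turns it into a lower bound for a Taylor coefficient of $\epsilon\mapsto a_n(\epsilon\psi)$. Lemma \ref{l:minmod} in the appendix then passes from Taylor coefficients to values.

Fix $s\le s'$ with $\Omega_s\subset\Omega\subset\Omega_{s'}$, taking $s=s'$ in case (iii). For a bounded complex sequence $g=(g_m)_{m\in\Lambda}$ we put
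\[
\omega_g\dfn\sum_{m\in\Lambda}|m|^{-3}e^{-s'|m|}g_m\,\varphi_m\,v_+\in\B_\C(\Omega_{s'}).
\]
Let $\gamma_{n,j}$ be the supremum of the moduli of the coefficients of the monomials $g_{m_1}\cdots g_{m_j}$ in $a_{n,j}(\omega_g)$. It is finite by Cauchy's estimates.

\begin{lemma}[Monomials that do not cancel]\label{l:monomial}
Let the levels be formed with $s'$ and a large $\ell$.
\begin{enumerate}
\item For all $n\ge1$ we have $\gamma_{n,1}\ge\exp(-C\lambda^{n/2})$.
\item If $L_n<L_{n+1}$, then $F_n\ge\ell$, and there is $1\le j\le n$ with
\[
e^{-j\ell}\gamma_{n,j}\ge(CL_n)^{-4j}e^{-F_n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the exponential in \eqref{e:K}. A contribution to the monomial $g_{m_1}\cdots g_{m_j}$ in \eqref{e:minors} consists of a pair $(S,\pi)$ and a distribution of $m_1,\dots,m_j$ among the points of $S$, such that the frequencies given to $k$ add up to $\pi k-Ak$. A point which receives no frequency contributes the factor $1$. A point $k$ which receives a single frequency $m$ contributes
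\begin{equation}\label{e:factor}
2\pi\ii\,k^+|m|^{-3}e^{-s'|m|}.
\end{equation}

(i) Since $A$ has no periodic point in $\Lambda$, each cycle of $\pi$ receives a frequency. For $j=1$ the permutation is therefore a single cycle $(k,Ak,\dots,A^{n-1}k)$, and $m_1=(1-A^n)k$ determines $k$. Take $k=A^{-\lfloor n/2\rfloor}(1,0)$. Then $|m_1|$ and $|A^{n-1}k|$ are $O(\lambda^{n/2})$, and the claim follows from \eqref{e:factor} and \eqref{e:dioph}.

(ii) Call $j\ell+s'\sum_a|m_a|$ the cost of the monomial. Every contribution satisfies
\begin{equation}\label{e:cost1}
\begin{gathered}
j\ge\#(AS\setminus S),\\
\sum_a|m_a|\ge\sum_{k\in S}|\pi k-Ak|\ge\sum_{k\in S}\big(G(Ak)-G(\pi k)\big)=\sum_{k\in S}\xi(k).
\end{gathered}
\end{equation}
Each orbit that meets $S$ contains a point of $AS\setminus S$. So \eqref{e:water} gives
\begin{equation}\label{e:cost2}
\ell\,\#(AS\setminus S)+s'\sum_{k\in S}\xi(k)\ge\sum_{k\in S}L(k)\ge F_n.
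\end{equation}
Hence the cost is at least $F_n$. We now find all contributions of cost exactly $F_n$.

As $L_n<L_{n+1}$, equality in \eqref{e:cost2} forces $S=\{k:L(k)\le L_n\}$. An orbit meeting this set has $h\le L_n$, and meets it in the points with $s'\xi\le L_n$. By convexity of $t\mapsto\xi(A^tk)$ these points are consecutive, and they include all points with $s'\xi<h$. So equality does hold in \eqref{e:cost2} for this $S$, and $F_n\ge\ell$. Put
\[
X\dfn AS\setminus S,\qquad X'\dfn S\setminus AS.
\]
The equality $j=\#X$ means that each point of $A^{-1}X$ receives one frequency and the other points receive none. Thus $\pi=A$ outside $A^{-1}X$, and $\beta\dfn\pi A^{-1}$ is a bijection $X\to X'$. The monomial is $\prod_{x\in X}g_{\beta x-x}$. Every bijection $X\to X'$ arises in this way, and its cost is $F_n$ if and only if
\begin{equation}\label{e:tight}
|\beta x-x|=G(x)-G(\beta x)\qquad\text{for all }x\in X.
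\end{equation}

Let $x\in X$ and $x'\in X'$ be arbitrary. Then
\[
s'\xi(A^{-1}x)\le L_n<s'\xi(x),\qquad s'\xi(x')\le L_n<s'\xi(A^{-1}x').
\]
With $d_\pm\dfn|x^\pm|-|x'^\pm|$ this gives $\lambda d_++d_->0>d_++\lambda d_-$, and hence $d_+>0>d_-$. It follows that $|x'-x|=G(x)-G(x')$ exactly when $x$ and $x'$ lie in the same quadrant of the coordinates $(k^+,k^-)$. So \eqref{e:tight} says that $\beta$ preserves quadrants.

Such bijections exist. Indeed $S=-S$, so $AS=\sigma AS$, and $\sigma A$ preserves quadrants. Hence $X$ and $X'$ have equally many points in each quadrant. Among the bijections that preserve quadrants, the sum
\[
\sum_{x\in X}\big((\beta x-x)^+\big)^2
\]
has a unique minimizer. By the strict rearrangement inequality and the injectivity of $k\mapsto k^+$, it is the bijection that is increasing in $k^+$ on each quadrant. Since the sum depends only on the monomial, the monomial of the minimizer receives exactly one contribution. (Matchings determined by their differences are studied in \cite{AFKL}.)

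Its coefficient is, up to sign, a product of $j=\#X$ factors \eqref{e:factor} with $|k|,|m|\le CL_n$. We conclude by \eqref{e:dioph}.
\end{proof}

\begin{lemma}[Typical Taylor coefficients]\label{l:typical}
For almost every $\psi\in\B(\Omega)$ there is $n_0$ such that
\begin{equation}\label{e:typical}
|a_{n,j}(\psi)|\ge n^{-11j}\gamma_{n,j}\qquad\text{for all }n\ge n_0\text{ and }1\le j\le n.
\end{equation}
\end{lemma}

\begin{proof}
We use two facts about a real polynomial $P$ of degree at most $j$ on $[-1,1]^D$. Markov's inequality gives $\sup|\partial_aP|\le j^2\sup|P|$. The Brudnyi--Ganzburg inequality \cite{BG} gives $\sup|P|\le(4D/\theta)^j\sup_U|P|$ for every subset $U$ of relative measure at least $\theta$.

For $m^+>0$ let the real and imaginary parts of the $g_m$ be independent and uniform on $[-1,1]$, and put $g_{-m}=\bar g_m$. Then $\omega_g\in\B(\Omega)$. Let $n>16$ and $j\le n$, with $\gamma_{n,j}>0$. Choose a monomial whose coefficient has modulus at least $\gamma_{n,j}/2$. It involves $D\le2j$ of the real variables, and we condition on all the others. Then $a_{n,j}(\omega_g)$ becomes a polynomial $P$ of degree at most $j$. The chosen coefficient is unchanged, as its monomial has top degree. Applying $j$ Wirtinger derivatives, we get $\gamma_{n,j}/2\le n^{2j}\sup|P|$.

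If $|P|<n^{-7j}\gamma_{n,j}$ held on a set of relative measure $n^{-3}$, we would have $\sup|P|\le(8n^{-3})^j\gamma_{n,j}$, a contradiction. So this event has probability at most $n^{-3}$. By the Borel--Cantelli lemma we can fix $\omega=\omega_g$ with $|a_{n,j}(\omega)|\ge n^{-7j}\gamma_{n,j}$ for all large $n$ and all $j\le n$.

Now let $\psi_0\in\B(\Omega)$. The coefficient of $t^j$ in the polynomial $t\mapsto a_{n,j}(\psi_0+t\omega)$ is $a_{n,j}(\omega)$. So, for large $n$, the inequality in \eqref{e:typical} can fail for $\psi_0+t\omega$ only if $t$ is within $n^{-4}$ of one of at most $j$ roots. For given $n$ this excludes a set of measure at most $2n^{-2}$, and Borel--Cantelli applies again. The set defined by \eqref{e:typical} is a countable union of closed sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:size}]
Let $\psi$ satisfy \eqref{e:typical}. We apply Theorem \ref{t:upper} to $\phi=\epsilon\psi$, with $R=\|\psi\|$.

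\emph{Claim (i).} We have $\nu_i\ge\nu_1\ge(1-2\eta)L_1(s,\ell)$. By Lemma \ref{l:levels}(ii) this gives the inequality ``$\le$'', for every $\psi$. For the converse take $n=\lfloor2\log_\lambda(\ell/\log\ell)\rfloor$. Since $|a_n|\le1$ on a fixed ball, we have $a_n(\epsilon\psi)=\epsilon a_{n,1}(\psi)+O(\epsilon^2)$ uniformly in $n$. Lemma \ref{l:monomial}(i) and \eqref{e:typical} then give
\[
|a_n(\epsilon\psi)|\ge\exp(-\ell-C\ell/\log\ell)
\]
for all small $\epsilon\neq0$. By \eqref{e:upper},
\begin{equation}\label{e:first}
(n-i+1)\nu_i\le H_n\le\frac{-\log|a_n(\epsilon\psi)|}{1-2\eta},
\end{equation}
and the right-hand side is at most $\ell(1+C/\log\ell)$. As $n=O(\log\ell)$, we get $\ell/\nu_i\ge n-O(1)$.

\emph{Partial sums.} We construct $E$ such that, for small $\epsilon\notin E$,
\begin{equation}\label{e:sums}
(1-2\eta)F_n(s,\ell)\le H_n\le(1+C\eta)F_n(s',\ell)\qquad\text{for all }n\le2/|\epsilon|.
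\end{equation}
Only the second inequality is new. Let $N$ be a large integer, and consider those $\epsilon$ with $N\le\ell<N+1$. In this step $L_n$ and $F_n$ are formed with $s'$ and $N$. Call $n$ a corner if $n=0$ or $L_n<L_{n+1}$.

Let $n\ge1$ be a corner. Then $nL_n\ge F_n\ge N$, so by Lemma \ref{l:levels}(i) we have $n\ge n_0$ once $N$ is large. The function $f(\zeta)\dfn a_n(e^{-N}\zeta\psi)$ is holomorphic and bounded by $1$ for $|\zeta|<ce^N$. With $j$ from Lemma \ref{l:monomial}(ii), Cauchy's estimate gives
\[
\max_{|\zeta|\le1}|f(\zeta)|\ge e^{-jN}|a_{n,j}(\psi)|\ge n^{-11j}(CL_n)^{-4j}e^{-F_n}\ge e^{-(1+N^{-1/2})F_n}.
\]
For the last step we used $j\le n\le CL_n^2$, $nL_n\le CF_n$ and $L_n\ge cN/\log N$. We apply Lemma \ref{l:minmod} with $\kappa=\sqrt N$, and then \eqref{e:upper}. This shows that
\begin{equation}\label{e:corner}
H_n\le(1+CN^{-1/2})F_n
\end{equation}
outside a set of $\epsilon$ of logarithmic measure at most $Ce^{-\sqrt N}$.

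Consider the $O(N^2)$ integers $\lfloor(1+1/N)^p\rfloor\le4e^{N+1}$, $p\ge0$, which we call grid points. For each grid point take the nearest corner on either side, and let $E_N$ be the union of the exceptional sets of these corners. Then $E\dfn\bigcup_NE_N$ has logarithmic measure at most $\sum_NCN^2e^{-\sqrt N}<\infty$.

Let $\epsilon\notin E$. The sequence $H_n$ is convex, $H_0=F_0=0$, and $F_n$ is affine between consecutive corners. So \eqref{e:corner} holds at every grid point. For $n\le2/|\epsilon|$ there is a grid point $n'$ with $n\le n'\le(1+1/N)n$, and
\[
H_n\le H_{n'},\qquad F_{n'}\le F_n+nL_{2n}/N\le(1+C/N)F_n.
\]
Since $F_n(s',N)\le F_n(s',\ell)$, this proves \eqref{e:sums}.

\emph{Claims (ii) and (iii).} From now on the levels are formed with $s$ and $\ell$. We have $H_i/i\le\nu_i\le H_{2i}/i$. So \eqref{e:sums} and Lemma \ref{l:levels}(i) give $\nu_i\asymp L_i$.

Suppose that $s=s'$ or that $i/\ell^2\to0$. In the second case Lemma \ref{l:levels}(ii) gives $F_n(s',\ell)\sim F_n(s,\ell)$ uniformly in $n\le2i$. In both cases, therefore, $|H_n-F_n|\le\delta F_n$ for all $n\le2i$, with some positive $\delta=o(1)$. Put $b=\lceil\sqrt\delta\,i\rceil$. By monotonicity,
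\[
\frac{H_i-H_{i-b}}b\le\nu_i\le\frac{H_{i+b-1}-H_{i-1}}b.
\]
Since $\delta F_{2i}/b\le C\sqrt\delta L_i$, this yields
\[
L_{i-b+1}-C\sqrt\delta L_i\le\nu_i\le L_{i+b-1}+C\sqrt\delta L_i.
\]
As $(b-1)/i\le\sqrt\delta$, Lemma \ref{l:levels}(iii) shows that $\nu_i\sim L_i$. The remaining statements follow from Lemma \ref{l:levels}(ii) and (iv).
\end{proof}

\begin{remark}
There is also a version for open and dense sets. Given $i\ge1$ and $\alpha>0$, fix $n$ with $(n-i+1)\alpha>1$. The functional $a_{n,1}$ is non-zero by Lemma \ref{l:monomial}(i). For $\psi$ outside its kernel, \eqref{e:first} gives $|\mu_i|\ge|\epsilon|^\alpha$ for all small $\epsilon\ne0$.
\end{remark}

\begin{remark}
We do not know whether the set $E$ or the restriction on $i$ can be dropped in (ii) and (iii).
\end{remark}

\section{Non-trivial resonances without genericity}\label{s:all}

If $\psi$ is constant, then a translation conjugates $M+\epsilon\psi$ to $M$, so there are no non-trivial resonances. We call $\psi\colon\T^2\to\R^2$ \emph{rational} if its components are quotients of trigonometric polynomials whose denominators do not vanish on $\T^2$.

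\begin{theorem}[All rational perturbations]\label{t:trig}
Let $\psi$ be rational and not constant. For each $i\ge1$ there is $C_i$ such that the non-trivial resonances of $M+\epsilon\psi$ satisfy
\[
|\mu_i|\ge|\epsilon|^{C_i}\qquad\text{for all small }\epsilon\ne0.
\]
Moreover, there is $\epsilon_0>0$ such that $M+\epsilon\psi$ has infinitely many resonances for all but countably many $\epsilon\in(-\epsilon_0,\epsilon_0)$.
\end{theorem}

The idea is that algebraic relations between the traces survive when the periodic points are held at their unperturbed positions. Let $t_n(\epsilon)$ be the sum in \eqref{e:det} for $T=M+\epsilon\psi$. If $M^ny=y$ in $\T^2$, we put
\[
\Pi_{n,y}(\epsilon)\dfn(M+\epsilon\D_{M^{n-1}y}\psi)\cdots(M+\epsilon\D_y\psi).
\]
There are $|\det(1-M^n)|$ such points $y$. Let $\theta_n\in[0,1]$ be the proportion of them for which the polynomial $\det(1-\Pi_{n,y}(\epsilon))$ is constant.

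\begin{lemma}[Specialization of the traces]\label{l:freeze}
Let $\psi$ be rational. If a polynomial $P$ with complex coefficients satisfies $P(t_1(\epsilon),\dots,t_n(\epsilon))=0$ for all small $\epsilon$, then $P(\theta_1,\dots,\theta_n)=0$.
\end{lemma}

\begin{proof}
We use Ax's theorem \cite{Ax}: if $r\ge1$ and $f_1,\dots,f_r\in\epsilon\,\C[[\epsilon]]$ are linearly independent over $\mathbb Q$, then $\C(f_1,\dots,f_r,e^{f_1},\dots,e^{f_r})$ has transcendence degree at least $r+1$ over $\C$.

Let $Y$ be the finite set of periodic points of $M$ of period at most $n$. The linear map $(u_y)\mapsto(u_{My}-Mu_y)$ of $(\C^2)^Y$ is invertible, because no eigenvalue of $M$ is a root of unity. The implicit function theorem gives holomorphic germs $u_y(\epsilon)$ with $u_y(0)=0$ and
\begin{equation}\label{e:u}
u_{My}-Mu_y=\epsilon\psi(y+u_y)\qquad(y\in Y).
\end{equation}
For small real $\epsilon$ and $m\le n$, the fixed points of $T^m$ are the points $y+u_y(\epsilon)$ with $M^my=y$. At these points $\det(1-\D T^m)$ has the sign of $\det(1-M^m)$.

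The coordinates of the germs $2\pi\ii u_y$ generate a free abelian group. Let $f_1,\dots,f_r$ be a basis of it. Let $\mathcal R$ be the ring of rational functions of $(\epsilon,w_1,\dots,w_r)$ that are regular at $(0,1,\dots,1)$. The substitution $w_a=e^{f_a(\epsilon)}$ defines a homomorphism $\iota$ from $\mathcal R$ to the ring of germs. The exponential of each coordinate of $2\pi\ii u_y$ is the image of a Laurent monomial in $w$. Since $\psi$ is rational, the entries of $\psi(y+u_y)$ and $\D_{y+u_y}\psi$ are images of rational functions of $w$. At $w=(1,\dots,1)$ these functions give the entries of $\psi(y)$ and $\D_y\psi$.

Solving the linear system \eqref{e:u}, we see that the coordinates of the $u_y$, and hence the $f_a$, lie in $\C(\epsilon,e^{f_1},\dots,e^{f_r})$. By Ax's theorem the $r+1$ generators of this field are algebraically independent. (For $r=0$ this is obvious.) So $\iota$ is injective.

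By the above, $t_m=\iota(\Theta_m)$ for some $\Theta_m\in\mathcal R$ with
\[
\Theta_m(\epsilon,1,\dots,1)=\frac1{|\det(1-M^m)|}\sum_{M^my=y}\frac{\det(1-M^m)}{\det(1-\Pi_{m,y}(\epsilon))}.
\]
Injectivity gives $P(\Theta_1,\dots,\Theta_n)=0$ in $\mathcal R$. We set $w=(1,\dots,1)$ and let $\epsilon\to\infty$. The displayed expression tends to $\theta_m$.
\end{proof}

\begin{lemma}[Constant periodic data]\label{l:rigid}
Let $\psi$ be real analytic. If $\theta_n=1$ for all $n$, then $\psi$ is constant.
\end{lemma}

\begin{proof}
Let $\Pi=\Pi_{n,y}$. Since $\Pi_{2n,y}=\Pi^2$, both $\det(1-\Pi)$ and $\det(1+\Pi)$ are constant in $\epsilon$. So is their sum $2+2\det\Pi$. Thus $\det\Pi=1$, and each of its polynomial factors is constant. Periodic points are dense, so $\det(1+\epsilon M^{-1}\D_x\psi)=1$ for all $x$ and $\epsilon$.

The vector field $Z=M^{-1}\psi$ therefore has zero divergence and zero Jacobian. On $\R^2$ we can write $Z=(\partial_2\Phi,-\partial_1\Phi)$ with $\det\D^2\Phi=0$. By a theorem of Hartman and Nirenberg \cite{HN}, the graph of such a function is a cylinder, that is, $\partial_\alpha\Phi$ is constant for some vector $\alpha\ne0$. Hence $\partial_\alpha Z=0$. Choose $\beta\ne0$ orthogonal to $\alpha$. As $\D Z$ has trace zero, there is a periodic function $f$ with
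\[
\D_xZ\,u=f(x)(\beta\cdot u)\alpha\qquad(u\in\R^2).
\]

Suppose that $\psi$ is not constant. Then $\alpha$ is orthogonal to a non-zero frequency of $Z$. So it has rational slope and is not an eigenvector of $M$. Thus $\kappa\dfn\beta\cdot M\alpha=-\beta\cdot M^{-1}\alpha$ is non-zero. In the coordinates $(\beta\cdot u,\beta\cdot M^{-1}u)$ we have
\[
M+\epsilon\D_x\psi=\begin{pmatrix}\Tr M+\epsilon\kappa f(x)&-1\\1&0\end{pmatrix}.
\]
Choose $y$ and $n\ge3$ with $M^ny=y$ and $f(y)\ne0$. On real $n$-periodic sequences consider the symmetric operator
\[
(J_\epsilon p)_t=\big(\Tr M+\epsilon\kappa f(M^ty)\big)p_t-p_{t+1}-p_{t-1}.
\]
It is definite at $\epsilon=0$, since $|\Tr M|>2$. For some real $\epsilon$ it has a zero diagonal entry, and is then no longer definite. Hence $J_\epsilon$ is singular for some $\epsilon$. A non-zero element of the kernel gives a non-zero fixed vector $(p_0,p_{-1})$ of $\Pi_{n,y}(\epsilon)$. This contradicts $\det(1-\Pi_{n,y})\equiv\det(1-M^n)\ne0$.
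\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trig}]
We have
\[
\sum_{n\ge0}(-z)^na_n(\epsilon\psi)=\exp\sum_{n\ge1}\frac{1-t_n(\epsilon)}nz^n,
\]
so $a_n(\epsilon\psi)$ is a universal polynomial in $t_1(\epsilon),\dots,t_n(\epsilon)$. Suppose that it vanishes identically for all large $n$. By Lemma \ref{l:freeze}, the series
\[
\exp\sum_{n\ge1}\frac{1-\theta_n}nz^n
\]
is then a polynomial. All the numbers $1-\theta_n$ are non-negative, and by Lemma \ref{l:rigid} some $1-\theta_m$ is positive. So the series dominates $\exp((1-\theta_m)z^m/m)$ coefficient by coefficient, a contradiction.

Hence infinitely many of the functions $\epsilon\mapsto a_n(\epsilon\psi)$ are not identically zero. They are holomorphic on a common disc, where together they have countably many zeros. For every other small real $\epsilon$ the determinant $\prod_i(1-z\mu_i)$ is not a polynomial. Finally, given $i$, take such a function with $n\ge i$. It vanishes to finite order at $0$, so \eqref{e:upper} gives $\nu_i\le H_n\le C_i\ell$ for small $\epsilon\neq0$.
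\end{proof}

\begin{remark}
Theorem \ref{t:trig} fails for every hyperbolic automorphism $M$ of $\T^d$ with $d\ge3$. Choose $\beta\in\Z^d\setminus\{0\}$ and $\alpha\ne0$ with $\beta\cdot\alpha=\beta\cdot M\alpha=0$. The shear $x\mapsto x+\epsilon\sin(2\pi\beta\cdot x)\alpha$ conjugates $M$ to $M+\epsilon\psi$, where
\[
\psi(x)=\sin(2\pi\beta\cdot Mx)\alpha-\sin(2\pi\beta\cdot x)M\alpha
\]
is not constant.
\end{remark}

For general analytic $\psi$, Ax's theorem is not available. We use instead that all terms of $t_n$ are positive.

\begin{theorem}[All analytic perturbations, up to a constant]\label{t:mean}
Let $\psi\colon\T^2\to\R^2$ be real analytic and not constant. For every $\tau\in\R^2$ outside the zero set of a non-zero polynomial, which depends on $\psi$, the map $M+\epsilon(\psi+\tau)$ has a non-trivial resonance for all small $\epsilon\ne0$.
\end{theorem}

\begin{proof}
The functions $\tau\mapsto a_{n,j}(\psi+\tau)$ are polynomials. It suffices to show that one of them is non-zero. Suppose not. By homogeneity, the maps $T=M+\epsilon\psi+\tau$ then satisfy $t_1=t_2=1$ for all small $(\epsilon,\tau)$. For small $\epsilon$ and arbitrary $\tau$ the fixed points of $T$ and $T^2$ are non-degenerate, so $t_1$ and $t_2$ are real analytic there. Hence $t_1=t_2=1$ for small $\epsilon$ and all $\tau\in\R^2$.

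Fix $\tau$ and $n\in\{1,2\}$. Continue the fixed points of $T^n$ analytically from $\epsilon=0$, over the largest real interval on which all these branches exist and are non-degenerate. The sum of $|\det(1-\D T^n)|^{-1}$ over the branches is analytic, so it stays equal to $1$. Thus $|\det(1-\D T^n)|\ge1$ on each branch, and the branches have bounded speed on bounded intervals. At a finite endpoint they would converge to non-degenerate fixed points and could be continued further. So they exist for all $\epsilon\in\R$.

Let $I$ be the largest open interval around $0$ on which $\det(1-M-\epsilon\D_x\psi)\ne0$ for all $x$. For $\epsilon\in I$ every fixed point of $T$ can be followed back to $\epsilon=0$, so it lies on one of our branches. Every $x\in\T^2$ is a fixed point for a suitable $\tau$. Therefore $|\det(1-M-\epsilon\D_x\psi)|\ge1$ on $I\times\T^2$, which forces $I=\R$. By analyticity each branch for $T$ is also a branch for $T^2$. So $\det(1+M+\epsilon\D_x\psi)$ never vanishes either.

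Thus, for each $x$, neither of the polynomials
\[
\det(M\pm1+\epsilon\D_x\psi)=2\pm\Tr M+\epsilon\Tr\big((M^{-1}\pm1)\D_x\psi\big)+\epsilon^2\det\D_x\psi
\]
has a real root. Their constant terms have opposite signs, so $\det\D_x\psi=0$. Then both linear terms must vanish, that is, $\Tr\D\psi=\Tr(M^{-1}\D\psi)=0$. For $m\in\Lambda$ this says that $\hat\psi(m)$ is orthogonal to the independent vectors $m$ and $A^{-1}m$. So $\psi$ is constant, a contradiction.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

We prove the variant of Cartan's classical estimate that was used in Section \ref{s:size}.

\begin{lemma}[Minimum modulus]\label{l:minmod}
There are absolute constants $\rho_0$ and $C$ with the following property. Let $f$ be holomorphic with $|f|\le1$ on $|\zeta|<\rho$, where $\rho\ge\rho_0$, and let $\max_{|\zeta|\le1}|f|\ge e^{-B}$. Then for each $\kappa\ge1$,
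\[
|f(\zeta)|\ge\exp\big(-B(1+C\kappa/\log\rho)\big)
\]
for all $\zeta\in[-1,1]$ outside a set of measure at most $Ce^{-\kappa}$.
\end{lemma}

\begin{proof}
Choose $|\zeta_0|\le1$ with $|f(\zeta_0)|\ge e^{-B}$. Let $w_1,\dots,w_p$ be the zeros of $f$ in $|\zeta|<\sqrt\rho$, and write
\[
f=g\prod_{a=1}^pb_a,\qquad b_a(\zeta)=\frac{\rho(\zeta-w_a)}{\rho^2-\bar w_a\zeta}.
\]
Then $|g|\le1$, and $|b_a(\zeta_0)|\le\rho^{-1/3}$ for large $\rho$. So $p\le3B/\log\rho$.

The function $-\log|g|$ is non-negative and harmonic on $|\zeta|<\sqrt\rho$. Also $|b_a(\zeta_0)/b_a(\zeta)|\le2+4/|\zeta-w_a|$ for $|\zeta|\le1$. Harnack's inequality therefore gives, for $|\zeta|\le1$,
\[
-\log|f(\zeta)|\le(1+C\rho^{-1/2})B+\sum_{a=1}^p\log\Big(2+\frac4{|\zeta-w_a|}\Big).
\]
If $p=0$ we are done. Otherwise write the last sum as $p\,u(\zeta)$. By the inequality of arithmetic and geometric means,
\[
\int_{-1}^1e^{u/2}\,\mathrm d\zeta\le\frac1p\sum_{a=1}^p\int_{-1}^1\Big(2+\frac4{|\zeta-w_a|}\Big)^{1/2}\mathrm d\zeta\le C.
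\]
Hence $u\le2\kappa$ outside a set of measure at most $Ce^{-\kappa}$.
\end{proof}

\end{document}
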